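\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\re}{Re}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bO}{\mathcal{O}}
\numberwithin{equation}{section}

\title{A short proof of the Kim--Murty theorem on Mestre--Nagao sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an elliptic curve $E/\QQ$, denote by $a_p$ the trace of Frobenius at $p$ and by $r$ the analytic rank. Kim and Murty proved that if
\[
\frac{1}{\log x}\sum_{p\leq x}\frac{a_p\log p}{p}
\]
converges as $x\to\infty$, then $L_E(s)$ satisfies the Riemann hypothesis and the limit is $-r+1/2$. We prove this by partial summation and one residue, with no explicit formula and no estimate for zeros. We also give short proofs of their two companion results, on dyadic subsequences and on the original Birch and Swinnerton-Dyer conjecture.
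\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\QQ$, of conductor $N_E$ and minimal discriminant $\Delta_E$. At a prime $p\nmid\Delta_E$, Hasse's theorem gives
\[
N_p:=\#E(\FF_p)=p+1-a_p,\qquad a_p=\alpha_p+\beta_p,\qquad \alpha_p\beta_p=p,\qquad |\alpha_p|=|\beta_p|=\sqrt p.
\]
At a prime of split multiplicative, non-split multiplicative or additive reduction, we put $\alpha_p=a_p=1,-1,0$ respectively, and $\beta_p=0$. In the half-plane $\re(s)>3/2$, the $L$-function of $E$ is
\begin{equation}\label{euler}
L_E(s)=\prod_p\left(1-\frac{\alpha_p}{p^s}\right)^{-1}\left(1-\frac{\beta_p}{p^s}\right)^{-1}=\sum_{n=1}^\infty\frac{a_n}{n^s}.
\end{equation}

The modularity theorem \cite{Wiles,BCDT} identifies the $a_n$ with the Fourier coefficients of a newform of weight $2$. Consequently $L_E(s)$ and $\Lambda_E(s)=N_E^{s/2}(2\pi)^{-s}\Gamma(s)L_E(s)$ are entire of order at most one, and $\Lambda_E(s)=\pm\Lambda_E(2-s)$. The Riemann hypothesis for $L_E(s)$ places all zeros of $\Lambda_E(s)$ on the line $\re(s)=1$. By the functional equation, it is equivalent to the non-vanishing of $L_E(s)$ for $\re(s)>1$.

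Write $r$ for the order of vanishing of $L_E(s)$ at $s=1$. Birch and Swinnerton-Dyer \cite{BSD} predicted that $r$ is the rank of $E(\QQ)$, and that the product of $N_p/p$ over the good primes up to $x$ is asymptotic to a constant times $(\log x)^r$. As in \cite{KM}, we call the second prediction OBSD. Goldfeld \cite{Goldfeld} showed that it implies the Riemann hypothesis for $L_E(s)$. Conrad \cite{Conrad} and Kuo and Murty \cite{KuoMurty} showed that it is equivalent to
\begin{equation}\label{criterion}
\sum_{p^k\leq x}(\alpha_p^k+\beta_p^k)\log p=o(x\log x).
\end{equation}
More recently, Sheth \cite{Sheth} deduced from the Riemann hypothesis for $L_E(s)$ that OBSD and \eqref{criterion} hold outside a set of finite logarithmic measure.

An additive counterpart of the product is the Mestre--Nagao sum
\[
S(x)=\frac{A(x)}{\log x},\qquad A(x)=\sum_{p\leq x}\frac{a_p\log p}{p}.
\]
Summing over $p<x$, or omitting finitely many primes, changes $A(x)$ by $\bO(1)$ and affects nothing below. The main result of Kim and Murty \cite[Corollary 7]{KM} is that \emph{if $S(x)$ converges, then the Riemann hypothesis holds for $L_E(s)$ and the limit is $-r+1/2$.} They obtain the value of the limit from \cite[Theorem 6]{KM}, which gives convergence to $-r+1/2$ along a sequence $x_n\in[2^n,2^{n+1}]$ under the Riemann hypothesis. That theorem rests on two explicit formulas, on zero counting, and on a mean square formula of Cram\'er's type \cite{Cramer}, which requires estimates over pairs of zeros. The value can also be reached through \eqref{criterion} or through Sheth's theorem, but these routes again depend on explicit formulas.

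In this note we prove the main result of \cite{KM} directly (Theorem \ref{main}). If $S(x)$ converges, then partial summation continues $-L_E'/L_E$ to $\re(s)>1$, and the limit appears in the residue at $s=1$. The squares of primes account for the $1/2$. For them we use Rankin's asymptotic formula for $\sum_{n\le x}a_n^2$; Rankin--Selberg theory enters \cite{KM} at the same point. We then recover the subsequence theorem, with a bounded error term, from a first moment in place of the mean square (Theorem \ref{dyadic}). Finally we show that $S(x)$ converges if and only if OBSD holds (Corollary \ref{equiv}). Neither the mean square formula nor the criterion \eqref{criterion} is used.

The ingredients are classical. The proof of Theorem \ref{main} is the usual Abelian argument for Dirichlet series. Its closest precedent is the treatment of $\log L_E(s)$ under OBSD in \cite{Goldfeld,Conrad}, where the squares of primes produce a factor $\sqrt2$. Lemma \ref{squares} follows the method of Chebyshev and Mertens. Lemma \ref{mean}, which serves only the two companion results, is a standard smoothed explicit formula. Suzuki \cite{Suzuki1,Suzuki2} uses the same smoothing and the same transform for the zeta function and for Dirichlet $L$-functions, and in \cite{Suzuki2} detects central zeros with them.

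\section{Preliminaries}

Implied constants may depend on $E$. Let $\Lambda(n)$ be the von Mangoldt function. Put $c_n=\alpha_p^k+\beta_p^k$ if $n=p^k$ with $k\ge1$, and $c_n=0$ otherwise, so that $|c_n|\leq2\sqrt n$. We set
\[
B(x)=\sum_{n\leq x}\frac{c_n\Lambda(n)}{n}.
\]
Logarithmic differentiation of \eqref{euler} and partial summation give, for $\re(s)>1/2$,
\begin{equation}\label{mellin}
-\frac{L_E'}{L_E}(1+s)=\sum_{n=1}^\infty\frac{c_n\Lambda(n)}{n^{1+s}}=s\int_1^\infty\frac{B(x)}{x^{s+1}}\,dx.
\end{equation}

To compare $B(x)$ with $A(x)$, we quote the weight $2$ case of Rankin's theorem on the coefficients of a cusp form of arbitrary level \cite{Rankin}.

\begin{theorem}[Rankin]\label{rankin}
There is a constant $\kappa>0$ such that, for $x\geq1$,
\[
T(x):=\sum_{n\leq x}a_n^2=\kappa x^2+\bO(x^{8/5}).
\]
\end{theorem}

\begin{lemma}\label{squares}
For $x\geq1$, we have
\begin{align}
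Q(x):=\sum_{p\leq x}\frac{c_{p^2}\log p}{p^2}&=-\log x+\bO(1),\label{Q}\\
B(x)&=A(x)-\tfrac12\log x+\bO(1).\label{AB}
\end{align}
\end{lemma}

\begin{proof}
Since $a_{p^k}=\sum_{j=0}^k\alpha_p^j\beta_p^{k-j}$, the series $\sum a_n^2n^{-s}$ has the Euler factors
\[
\sum_{k\geq0}a_{p^k}^2X^k=\frac{1+\alpha_p\beta_pX}{(1-\alpha_p^2X)(1-\alpha_p\beta_pX)(1-\beta_p^2X)},\qquad X=p^{-s}.
\]
Taking its logarithmic derivative and comparing coefficients, we find
\[
a_n^2\log n=\sum_{d\mid n}e_d\Lambda(d)\,a_{n/d}^2,\qquad
e_{p^k}=\alpha_p^{2k}+\beta_p^{2k}+(\alpha_p\beta_p)^k-(-\alpha_p\beta_p)^k,
\]
where $d$ runs over prime powers. Note that $e_p=a_p^2$ and $|e_d|\leq4d$. Now sum over $n\leq x$ and apply Theorem \ref{rankin} on both sides. The left side is $T(x)\log x-\int_1^xT(t)\,dt/t$, so
\[
\kappa x^2\log x+\bO(x^2)=\sum_{d\leq x}e_d\Lambda(d)\,T\!\left(\frac xd\right)
=\kappa x^2\sum_{d\leq x}\frac{e_d\Lambda(d)}{d^2}+\bO\Bigg(x^{8/5}\sum_{d\leq x}\frac{\Lambda(d)}{d^{3/5}}\Bigg).
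\]
The last error is $\bO(x^2)$ by Chebyshev's bound $\sum_{d\le x}\Lambda(d)\ll x$. The terms $d=p^k$ with $k\geq2$ contribute $\bO(1)$ to $\sum e_d\Lambda(d)/d^2$. Hence
\[
\sum_{p\leq x}\frac{a_p^2\log p}{p^2}=\log x+\bO(1).
\]
As $c_{p^2}=a_p^2-2p$ for $p\nmid\Delta_E$, Mertens' estimate $\sum_{p\leq x}(\log p)/p=\log x+\bO(1)$ gives \eqref{Q}. Finally, $\sum_p\sum_{k\geq3}p^{-k/2}\log p$ converges, so $B(x)=A(x)+Q(\sqrt x)+\bO(1)$. This gives \eqref{AB}.
\end{proof}

Formulas \eqref{mellin} and \eqref{AB} suffice for the main theorem. The two companion results need one more lemma.

\begin{lemma}\label{mean}
Under the Riemann hypothesis for $L_E(s)$, there is a real constant $b$ such that
\[
I(x):=\int_1^x\big(B(t)+r\log t+b\big)\frac{dt}{t}
\]
is bounded for $x\geq1$.
\end{lemma}

\begin{proof}
Let $z$ run, with multiplicity, over all nonzero zeros of $s\mapsto L_E(1+s)$, including the trivial ones. Hadamard's factorization theorem for entire functions of order at most one gives $\sum_z|z|^{-2}<\infty$ and
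\[
\frac{L_E'}{L_E}(1+s)=\frac rs+b+\sum_z\frac{s}{z(s-z)}.
\]
This defines $b$, which is real because $L_E$ is real on the real axis. By hypothesis $\re(z)\leq0$ for every $z$, so
\[
W(x)=\sum_z\frac{1-x^z}{z^2}
\]
converges uniformly on $[1,\infty)$ to a bounded continuous function. For real $s>1/2$, integration by parts and \eqref{mellin} yield
\[
\int_1^\infty\frac{I(x)}{x^{s+1}}\,dx
=\frac1{s^2}\left(-\frac{L_E'}{L_E}(1+s)+\frac rs+b\right)
=-\sum_z\frac{1}{zs(s-z)}
=\int_1^\infty\frac{W(x)}{x^{s+1}}\,dx,
\]
the last step being termwise integration. In the variable $\log x$, the two integrals are Laplace transforms. Continuous functions whose Laplace transforms agree for all large real $s$ are equal \cite[Chapter II]{Widder}, so $I=W$.
\end{proof}

\section{Mestre--Nagao sums and the Birch and Swinnerton-Dyer conjecture}

We first record the precise form of OBSD to which the results of this section lead.

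\begin{conj}[Birch and Swinnerton-Dyer]\label{obsd}
There is a constant $C_E>0$ such that, as $x\to\infty$,
\[
P(x):=\prod_{\substack{p\leq x\\p\nmid\Delta_E}}\frac{N_p}{p}\sim C_E(\log x)^r.
\]
\end{conj}

Since $N_p/p\to1$, the product may equally be taken over $p<x$. The main theorem of Kim and Murty is the analogue, for $S(x)$, of Goldfeld's theorem on $P(x)$.

\begin{theorem}[Kim and Murty]\label{main}
Suppose that $S(x)$ tends to a real number $K$ as $x\to\infty$. Then $L_E(s)$ satisfies the Riemann hypothesis, and $K=-r+1/2$.
\end{theorem}

\begin{proof}
By \eqref{AB}, we have $B(x)/\log x\to K-1/2$. Since $B$ vanishes on $[1,2)$, there is a constant $C$ with $|B(x)|\leq C\log x$ for all $x\geq1$. The right side of \eqref{mellin} is therefore holomorphic for $\re(s)>0$, and \eqref{mellin} holds there by analytic continuation. A zero of $L_E$ is a pole of $L_E'/L_E$, so $L_E(1+s)\neq0$ for $\re(s)>0$. This is the Riemann hypothesis.

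Now take $s>0$, multiply \eqref{mellin} by $s$, and substitute $x=e^{v/s}$:
\[
-s\,\frac{L_E'}{L_E}(1+s)=\int_0^\infty sB(e^{v/s})\,e^{-v}\,dv.
\]
Let $s\to0^+$. The left side tends to $-r$. The integrand is bounded in absolute value by $Cve^{-v}$ and tends to $(K-1/2)ve^{-v}$, so the right side tends to $K-1/2$.
\end{proof}

We turn to \cite[Theorem 6]{KM}. The proof given there has an error $\bO(\sqrt{\log t})$ where the next statement has a constant.

\begin{theorem}\label{dyadic}
Under the Riemann hypothesis for $L_E(s)$, there is a constant $M$ such that every interval $[x,2x]$ with $x\geq1$ contains a point $t$ with
\[
\left|A(t)-\left(-r+\tfrac12\right)\log t\right|\leq M.
\]
In particular, $S(x_n)\to-r+1/2$ for some sequence $x_n\in[2^n,2^{n+1}]$.
\end{theorem}

\begin{proof}
Put $D(t)=A(t)+(r-1/2)\log t$. By \eqref{AB}, we have $D(t)=B(t)+r\log t+b+\bO(1)$. Lemma \ref{mean} thus provides $M\geq1$ such that
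\begin{equation}\label{average}
\left|\int_x^{2x}D(t)\,\frac{dt}{t}\right|\leq M\log2\qquad(x\geq1).
\end{equation}
The real function $D$ is continuous except for jumps at the primes, of size at most $2p^{-1/2}\log p\leq4/e<2M$. If $|D|>M$ throughout $[x,2x]$, then $D$ cannot change sign on this interval, which contradicts \eqref{average}.
\end{proof}

The forward implication below is \cite[Corollary 8]{KM}, which is deduced there from the criterion \eqref{criterion}.

\begin{cor}\label{equiv}
The sum $S(x)$ converges as $x\to\infty$ if and only if Conjecture \ref{obsd} holds.
\end{cor}

\begin{proof}
Let $V(x)=\sum_{p^k\leq x}c_{p^k}/(kp^k)$, and let $C_1,C_2,C_3$ denote real constants. For $p\nmid\Delta_E$ we have $N_p/p=(1-\alpha_p/p)(1-\beta_p/p)$. Expand the logarithm of each factor. The terms with $k\geq3$ form an absolutely convergent series, as do the terms of $V$ with $p\mid\Delta_E$. Hence
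\[
-\log P(x)=V(x)+\frac12\sum_{\sqrt x<p\leq x}\frac{c_{p^2}}{p^2}+C_1+o(1).
\]
The sum on the right equals $\int_{\sqrt x}^x dQ(t)/\log t$, which tends to $-\log2$ by \eqref{Q}. So Conjecture \ref{obsd} is equivalent to an estimate
\begin{equation}\label{V}
V(x)=-r\log\log x+C_2+o(1).
\end{equation}

Suppose that $S(x)$ converges. By Theorem \ref{main}, we have $B(x)/\log x\to-r$, and Lemma \ref{mean} applies. As $I$ is bounded, integration by parts shows that $\int_2^\infty dI(t)/(\log t)^2$ converges. Therefore
\[
V(x)=\frac{B(x)}{\log x}+\int_2^x\frac{B(t)}{t(\log t)^2}\,dt=\frac{B(x)}{\log x}-r\log\log x+C_3+o(1),
\]
which gives \eqref{V}. Conversely, \eqref{V} implies
\[
B(x)=V(x)\log x-\int_2^xV(t)\,\frac{dt}{t}=-r\log x+o(\log x),
\]
and then $S(x)$ converges by \eqref{AB}.
\end{proof}

\section{Concluding remarks}

Reading a limit over primes as a residue is also how Rosen and Silverman \cite{RS} approach Nagao's conjecture \cite{Nagao} for elliptic surfaces. There the residue is taken at the edge of the region of absolute convergence, where higher prime powers contribute nothing. For a single curve it is taken at the centre of the critical strip, and the squares of primes shift the answer by $1/2$.

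\begin{remark}
By \eqref{AB}, Theorem \ref{main} also says that if $B(x)/\log x$ converges, then its limit is $-r$. This is the prime power statement in the introduction of \cite{KM}, where the factor $\log p$ should be read as $\log p^k$, in agreement with Section 3 of that paper. Indeed, with the weight as printed, \eqref{Q} gives
\[
\sum_{p^k\leq x}\frac{\alpha_p^k+\beta_p^k}{kp^k}\log p=B(x)+\frac14\log x+\bO(1).
\]
\end{remark}

\begin{remark}
The value of the limit in Theorem \ref{main} does not depend on the functional equation or on the growth of $L_E(s)$. Once \eqref{AB} is known, the proof uses only that $L_E(s)$ is holomorphic for $\re(s)>1$ and near $s=1$. Like the proof in \cite{KM}, it does not show that the limit exists. By Corollary \ref{equiv}, that assertion is exactly Conjecture \ref{obsd}.
\end{remark}

\end{document}
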